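\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\reeb#1{\mathcal{R}(#1)}
\def\hgt{\operatorname{ht}}
\def\dep{\operatorname{dp}}
\def\cv{\operatorname{cv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introsums}{Theorem \ref{thm:sums} in dimension three}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Reeb graphs on a given manifold and the realization problem up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

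\begin{document}

\maketitle

\begin{abstract}
We give a criterion for an oriented graph to be isomorphic, and not only homeomorphic, to the Reeb graph of a Morse function on a given closed manifold $M$ of dimension $n\geq 3$. Beyond the known necessary conditions, it involves only $n$ and the lengths of oriented paths. For aspherical $M$ the criterion is also necessary, even if finitely many degenerate critical points are allowed. We also determine, up to isomorphism, all Reeb graphs on every closed $3$-manifold, and all trees which are Reeb graphs of Morse functions on an arbitrary $M$.
\end{abstract}

\section{Introduction}

A smooth function $f$ with finitely many critical points on a closed manifold $M$ determines a finite oriented graph $\reeb{f}$, its Reeb graph \cite{Reeb}. The points of this graph are the components of level sets of $f$, the vertices are the components containing critical points, and $f$ increases along the edges. We study the following question of Michalak \cite{M-TMNA,M-DCG}.

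\begin{problem}\label{problem}
Fix $M$. Describe the oriented graphs which are isomorphic to $\reeb{f}$ for some function $f\colon M\to\R$ with finitely many critical points, or for some Morse function $f$.
\end{problem}

Two conditions are known to be necessary. The graph $\Gamma$ must have a good orientation, that is, it has no oriented cycles and its sources and sinks have degree $1$ \cite{Sharko}. Also, its cycle rank $\beta_1(\Gamma)$ cannot exceed the Reeb number $\reeb{M}$, which equals the corank of $\pi_1(M)$ \cite{Gelbukh,M-DCG}.

For surfaces both versions of the problem were solved in \cite[Theorems 5.4 and 5.6]{M-TMNA}. In dimension $n\geq3$ the general results relax it in one of two ways. Michalak \cite[Theorem 6.4]{M-DCG} proved that the two conditions suffice for a realization by a Morse function \emph{up to homeomorphism}, which gives no control of vertices of degree $2$. Marzantowicz and Michalak \cite{MM} showed that the induced epimorphism $\pi_1(M)\to\pi_1(\Gamma)$ can be prescribed as well. Saeki \cite{Saeki} realizes the isomorphism type and the epimorphism, but by functions with \emph{infinitely many} critical points. Realization up to isomorphism by Morse functions was left open in \cite[Section 7]{M-DCG}. The closest results we know are those of Kitazawa \cite{Kit1,Kit2}, who treats connected sums of $3$-manifolds of Heegaard genus one and functions whose regular levels consist of spheres, tori and Klein bottles, and the lower bounds of \cite{M-inv} on the number of vertices of degree $2$ for simple Morse functions.

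The answer turns out to be governed by the lengths of oriented paths. The \textbf{height} $\hgt(v)$ of a vertex $v$ is the largest number of edges in an oriented path ending at $v$. Its \textbf{depth} $\dep(v)$ is the largest number of edges in an oriented path starting at $v$. The \textbf{length} $\ell(\Gamma)$ is the largest height of a vertex. We write $\Gamma_{[n]}$ for the subgraph formed by the vertices with
\[
\hgt(v)\geq n-1 \quad\text{and}\quad \dep(v)\geq n-1
\]
and by all edges between them.

\begin{intromain}
Let $M$ be a closed connected manifold of dimension $n\geq 3$ and let $\Gamma$ be a connected graph with good orientation. Suppose that
\begin{enumerate}[(i)]
\item $\beta_1(\Gamma)\leq\reeb{M}$,
\item $\ell(\Gamma)\geq n$,
\item all cycles of $\Gamma$, if there are any, lie in one component of $\Gamma_{[n]}$.
\end{enumerate}
Then $\Gamma$ is isomorphic to the Reeb graph of a Morse function on $M$. The values at the vertices and the induced epimorphism $\pi_1(M)\to\pi_1(\Gamma)$ can be prescribed. Conversely, if $M$ is aspherical, then the Reeb graph of every function on $M$ with finitely many critical points satisfies (i)--(iii).
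\end{intromain}

Conditions (ii) and (iii) depend on $M$ only through its dimension, and by the last sentence they are the weakest possible conditions of this kind. They hold once $n-1$ vertices are inserted in each edge incident to a vertex of degree $1$. Thus the theorem implies the realization theorem of \cite{M-DCG} for $n\geq3$ (Corollary \ref{cor:subdivision} and Remark \ref{rem:simple}).

On a connected sum the cycles can be spread over several components of $\Gamma_{[n]}$. Taking this into account, we solve Problem \ref{problem} in dimension three.

\begin{introsums}
Let $M=P_1\#\cdots\#P_m\#S_1\#\cdots\#S_t$ be a prime decomposition of a closed $3$-manifold, orientable or not, where $m\geq1$, the $P_j\neq S^3$ are irreducible and the $S_j$ are $S^2$-bundles over $S^1$. Let $\Gamma$ be a connected graph with good orientation and let $K_1,\ldots,K_k$ be the components of $\Gamma_{[3]}$ containing cycles. Then $\Gamma$ is isomorphic to the Reeb graph of a Morse function on $M$ if and only if $\ell(\Gamma)\geq3$ and there are disjoint sets $J_1,\ldots,J_k\subset\{1,\ldots,m\}$ with
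\[
\beta_1(\Gamma)\leq t+\sum_{i=1}^k\min\Big\{\beta_1(K_i),\ \sum_{j\in J_i}\reeb{P_j}\Big\}.
\]
Functions with finitely many critical points give no further graphs.
\end{introsums}

The remaining case $m=0$ is Proposition \ref{prop:bundles}. The same description holds for connected sums of aspherical manifolds and sphere bundles in every dimension $n\geq 3$. Finally, on an arbitrary $M$ the realizability of a tree by a Morse function depends, with one exception, only on its length (Theorem \ref{thm:trees}). This settles the Morse version of the problem whenever $\beta_1(M)=0$.

To construct the functions we unfold the relevant part of $\Gamma$ to a bipartite graph, cut $M$ accordingly, and put a self-indexing function on each piece. We then fold the graph back by moving critical points of index $n-1$ up and those of index $1$ down. This develops two ideas of \cite{M-DCG}: the modifications (3), (5) and (6), and the reduction to primitive graphs. Here one move crosses arbitrarily many critical levels and stops exactly at a prescribed vertex. The obstructions come from the Lusternik--Schnirelmann category of level sets, computed in suitable coverings. The category of $M$ itself was used in \cite{M-inv} to count vertices of degree $2$.

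Section \ref{sec:basic} fixes the terminology and Section \ref{sec:obstructions} contains the obstructions. Section \ref{sec:modifications} describes the modifications of functions, which we use in Section \ref{sec:realization} to prove Theorem \ref{thm:main}. Connected sums are treated in Section \ref{sec:sums} and trees in Section \ref{sec:trees}.

\section{Basic notions}\label{sec:basic}

Manifolds are smooth, and $M$ is closed of dimension $n\geq3$. A \textbf{graph} is a finite oriented graph without oriented cycles, possibly with multiple edges. Both $M$ and $\Gamma$ are connected unless we say otherwise. A \textbf{cycle} is an embedded circle, and a \textbf{leaf} is a vertex of degree $1$. A \textbf{path} is always oriented, and it is \textbf{maximal} if it runs from a source to a sink. The path with $d$ edges is denoted by $L_d$. A \textbf{level function} on $\Gamma$ is a continuous function $g\colon\Gamma\to\R$ which strictly increases along each edge.

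A function $f$ \textbf{realizes} $\Gamma$ if it has finitely many critical points and $\reeb{f}$ is isomorphic to $\Gamma$ as an oriented graph. The quotient map $q\colon M\to\reeb{f}$ is surjective on fundamental groups \cite[Proposition 5.1]{KMS}. The largest value $\reeb{M}$ of $\beta_1(\reeb{f})$ is the largest rank of a free quotient of $\pi_1(M)$, and it is additive under connected sums \cite[Corollaries 5.4 and 5.5]{M-DCG}.

\begin{definition}
Let $\Gamma$ have a good orientation and a level function $g$. A \textbf{Reeb map} is a continuous surjection $p\colon M\to\Gamma$ with connected fibres such that $f=g\circ p$ is a Morse function. We write $C(p)\subset\Gamma$ for the image of the critical set of $f$. We call $p$ \textbf{adapted} if $C(p)$ is contained in the vertex set $V(\Gamma)$.
\end{definition}

Since $g$ is finite-to-one, the fibres of a Reeb map are the components of level sets of $f$. So $p$ identifies $\reeb{f}$ with $\Gamma$ as a space, and the vertices of $\reeb{f}$ with $C(p)$. In particular, $C(p)$ contains all vertices of degree other than $2$, and $f$ realizes $\Gamma$ if $C(p)=V(\Gamma)$. The fibres over leaves are the local extrema of $f$, and every other fibre contains regular points.

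\begin{lemma}\label{lem:rescale}
Let $f\colon M\to\R$ have finitely many critical points. Assign to the vertices of $\reeb{f}$ numbers $c_v$ which increase along edges. Then there is a smooth function with the same critical points and the same oriented Reeb graph, which equals $c_v$ on $q^{-1}(v)$ and differs from $f$ by a constant near this set.
\end{lemma}

\begin{proof}
Over an edge from $u$ to $w$, compose $f$ with an increasing diffeomorphism of its range onto $[c_u,c_w]$ which is a translation near both ends.
\end{proof}

We use Morse theory as presented in \cite{Milnor}. Gradient-like fields point upwards. We call such a field \textbf{generic} if every trajectory leaving a point of index $n-1$ ends at a local maximum, and every trajectory entering a point of index $1$ comes from a local minimum. By transversality, this can be achieved by an arbitrarily small perturbation \cite{Smale}.

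A \textbf{$0$-surgery} removes the interiors of two disjoint $n$-discs and glues their boundaries by a diffeomorphism which extends over the discs. Composing the gluing map with a reflection gives the other \textbf{type} of the surgery. A $0$-surgery either forms a connected sum of two components, or adds to one component a summand which is a \textbf{sphere bundle}. By this we mean $S^1\times S^{n-1}$ or the mapping torus of a reflection of $S^{n-1}$.

\section{Heights of vertices and category}\label{sec:obstructions}

In this section $f\colon M\to\R$ has finitely many critical points, $\Gamma=\reeb{f}$, and homology has coefficients in $\Z_2$.

\begin{lemma}\label{lem:category}
\begin{enumerate}[(a)]
\item $M$ is covered by $\ell(\Gamma)+1$ open sets contractible in $M$.
\item An edge not contained in $\Gamma_{[n]}$ has an interior point $y$ such that $q^{-1}(y)$ is covered by $n-1$ open sets contractible in $M$.
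\end{enumerate}
\end{lemma}

\begin{proof}
We use the Lusternik--Schnirelmann theorem in the following form \cite[Chapter 1]{CLOT}. If a function on a closed connected manifold has finitely many critical points and at most $j$ critical values below a regular value $c$, then its sublevel set at $c$ is covered by $j$ open sets contractible in the manifold.

By Lemma \ref{lem:rescale} we may assume that $f$ has the value $\hgt(v)$ over each vertex $v$. This gives (a). If an edge from $u$ to $w$ is not in $\Gamma_{[n]}$, then $\hgt(u)\leq n-2$ or $\dep(w)\leq n-2$. In the first case take $y$ at the level $\hgt(u)+\frac12$. The second case is the first one for $-f$.
\end{proof}

The next fact is classical (see \cite{Schwarz}).

\begin{lemma}\label{lem:schwarz}
Let $X$ be a closed manifold covered by $j\geq1$ open sets, on each of which a map $h\colon X\to K(\pi,1)$ is null-homotopic. Then $h_*$ vanishes on $H_i(X)$ for $i\geq j$.
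\end{lemma}

\begin{proof}
The principal $\pi$-bundle induced by $h$ is trivial over each of the sets. A partition of unity gives an equivariant map from its total space to the $j$-fold join $\pi*\cdots*\pi$, a free $\pi$-complex of dimension $j-1$. Hence $h$ factors, up to homotopy, through a complex of dimension $j-1$.
\end{proof}

\begin{corollary}\label{cor:length}
If $M=P\#M_1$ with $P$ aspherical, then $\ell(\Gamma)\geq n$.
\end{corollary}

\begin{proof}
The collapse $M\to P$ is non-zero on $H_n$. Apply Lemmas \ref{lem:category}(a) and \ref{lem:schwarz}.
\end{proof}

An irreducible $3$-manifold need not be aspherical even if its group is infinite, since it may contain two-sided projective planes. The following substitute will be enough.

\begin{lemma}\label{lem:irreducible}
Let $P$ be a closed irreducible $3$-manifold and let $P'\to P$ be a covering such that $\pi_1(P')$ contains all elements of finite order of $\pi_1(P)$. Then $H_2(P')\to H_2(K(\pi_1(P'),1))$ is injective.
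\end{lemma}

\begin{proof}
By Hopf's exact sequence, the kernel is the image of $H_2(\widetilde P)=\pi_2(P)\otimes\Z_2$, where $\widetilde P$ is the universal cover. By the projective plane theorem (\cite{Epstein}, \cite[Theorem 4.12]{Hempel}), the $\pi_1(P)$-module $\pi_2(P)$ is generated by embedded spheres and by double covers of embedded two-sided projective planes. The spheres bound balls. Hence the kernel is generated by the lifts to $P'$ of maps $S^2\to\R P^2\subset P$. By the assumption on $\pi_1(P')$, each such lift factors through the double cover $S^2\to\R P^2$, which is zero on $H_2$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $M=P\#M_1$, where $P$ is aspherical or is an irreducible $3$-manifold. Then the group $H=q_\#(\pi_1(P))$ is trivial or is conjugate into $\pi_1(K)$ for a component $K$ of $\Gamma_{[n]}$.
\end{proposition}

\begin{proof}
Let $H\neq1$. As $H$ is finitely generated, the covering of $\Gamma$ with group $H$ deformation retracts to a finite connected subgraph $C$ without leaves. It suffices to show that $C$ projects into $\Gamma_{[n]}$. Suppose that an edge $\tilde e$ of $C$ projects to an edge $e\not\subset\Gamma_{[n]}$.

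We claim that for some subgroup $H'\leq H$ of index at most $2$, the covering $\Gamma'\to\Gamma$ with group $H'$ has a cycle containing a lift $e'$ of $e$. If $\tilde e$ does not separate $C$, take $H'=H$. Otherwise both sides of $\tilde e$ contain cycles, because $C$ has no leaves. Take a double cover of $C$ which is connected over each side. Then the two lifts of $\tilde e$ lie on a cycle.

Let $M'\to M$ be the pull-back of $\Gamma'\to\Gamma$ and let $q'\colon M'\to\Gamma'$ be the lift of $q$. The manifold $M'$ is connected, since $q_\#$ is onto. Take $y\in e$ from Lemma \ref{lem:category}(b), let $y'\in e'$ be its lift, and put $N=q'^{-1}(y')$. This closed hypersurface projects diffeomorphically onto $q^{-1}(y)$. By homotopy lifting, $N$ is covered by $n-1$ open sets on which the inclusion $N\to M'$ is null-homotopic.

Let $P'\to P$ be the covering, of degree at most $2$, whose group is the preimage of $H'$ in $\pi_1(P)$. The punctured copy of $P$ in $M$ is covered by a submanifold $P'_0\subset M'$, which is $P'$ with one or two open discs removed. The map $q'$ sends $\pi_1(P'_0)$ onto $H'=\pi_1(\Gamma')$. Choose a closed disc $Y\subset P'$ containing the closures of the removed discs in its interior. By the Tietze theorem, the inclusion $P'_0\to P'$ extends to a map $c\colon M'\to P'$ which sends $M'\setminus P'_0$ into $Y$.

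Since $n\geq3$, we have $\pi_1(P'\setminus Y)=\pi_1(P'_0)$. So there is a loop $\gamma$ in $P'\setminus Y$, transverse to $N$, such that $q'\circ\gamma$ is homotopic to a cycle through $e'$. It meets $N$ an odd number of times. As $c$ is a diffeomorphism over $P'\setminus Y$, the class $c_*[N]\in H_{n-1}(P')$ has odd intersection number with $\gamma$, so it is non-zero.

The image of $c_*[N]$ in $H_{n-1}(K(\pi_1(P'),1))$ is non-zero too. This is clear if $P$ is aspherical. Otherwise it follows from Lemma \ref{lem:irreducible}, because elements of finite order map trivially to the free group $H$. We have reached a contradiction with Lemma \ref{lem:schwarz} for $X=N$ and $j=n-1$.
\end{proof}

\section{Modifications of Reeb maps}\label{sec:modifications}

In this section $M$ and $\Gamma$ may be disconnected. We consider a Reeb map $p\colon M\to\Gamma$ with $f=g\circ p$. The first modification is the rearrangement of \cite[Theorem 4.1]{Milnor}, carried out near one arc. On the graph it acts by folds in the sense of Stallings \cite{Stallings}.

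\begin{lemma}\label{lem:raise}
Let $\xi$ be a gradient-like field for $f$, let $z$ be a critical point of index $n-1$, and let $a=f(z)<b$. Suppose that both trajectories $\alpha_\pm$ leaving $z$, parametrized by the values of $f$, rise above the level $b$. Let $\rho\colon\Gamma\to\Gamma'$ be the quotient map which identifies $p(\alpha_+(t))$ with $p(\alpha_-(t))$ for all $t\in(a,b]$, and give $\Gamma'$ the induced level function $g'$.

Then there is a Reeb map $p'\colon M\to\Gamma'$ which is homotopic to $\rho\circ p$ and equal to it outside an arbitrarily small neighbourhood of the arc $A=\{z\}\cup\alpha_+((a,b])\cup\alpha_-((a,b])$. The function $f'=g'\circ p'$ has the same critical points and indices as $f$, the field $\xi$ is gradient-like for $f'$, and $p'(z)=\rho(p(\alpha_\pm(b)))$.
\end{lemma}

\begin{proof}
The trajectories entering $z$ meet the level $a-\varepsilon$ in a sphere. Let $S^{n-2}\times[-\delta,\delta]$ be a thin tubular neighbourhood of this sphere in that level. For small $\varepsilon$ and $\delta$, the trajectories issuing from $S^{n-2}\times(0,\delta]$ reach the level $b+\varepsilon$. Cut them off there and let $B_+$ be the closure of their union. Define $B_-$ in the same way from $S^{n-2}\times[-\delta,0)$, with the signs chosen so that $\alpha_\pm$ runs through $B_\pm$. Then $B=B_+\cup B_-$ is an arbitrarily small neighbourhood of $A$ whose only critical point is $z$, and $B_+\cap B_-$ is the descending disc of $z$.

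Let $\mu\colon B\to[0,1]$ be a smooth function which is constant on trajectories, equals $1$ near those entering or leaving $z$, and equals $0$ near those through $S^{n-2}\times\{\pm\delta\}$. Let $\psi$ be a diffeomorphism of $[a-\varepsilon,b+\varepsilon]$ which is the identity near the ends and the translation by $b-a$ near $a$. Put
\[
f'=(1-\mu)f+\mu\cdot(\psi\circ f)\ \text{ on } B,\qquad f'=f\ \text{ elsewhere.}
\]
Then $f'=f$ near $\partial B$ and $f'=f+b-a$ near $z$. On $B\setminus\{z\}$ we have $\xi f'=(1-\mu+\mu\,\psi'(f))\,\xi f>0$.

Let $h$ be $f$ or $f'$, and let $t\in[a-\varepsilon,b+\varepsilon]$. Sliding along trajectories identifies $B_\pm\cap h^{-1}(t)$ with $S^{n-2}\times[0,\delta]$ if $t<h(z)$, with this cylinder with one end collapsed if $t=h(z)$, and with the top disc of $B_\pm$ if $t>h(z)$. So each of the two sets $B_\pm\cap h^{-1}(t)$ is connected. It meets $\partial B$ in a non-empty set independent of $h$, and the two sets meet each other exactly when $t\leq h(z)$. Hence the components of $f'^{-1}(t)$ correspond to those of $f^{-1}(t)$, except that for $a<t\leq b$ the components through $\alpha_+(t)$ and $\alpha_-(t)$ are merged, if they were distinct.

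In particular, $p=\sigma_\pm\circ f$ on $B_\pm$ for some monotone curves $\sigma_\pm$ in $\Gamma$, and $\rho(\sigma_+(t))=\rho(\sigma_-(t))$ for $t\leq b$. For $u\in[0,1]$ define
\[
p_u=\rho\circ\sigma_\pm\circ\big((1-u)f+uf'\big)\ \text{ on } B_\pm,\qquad p_u=\rho\circ p\ \text{ elsewhere.}
\]
This is a well-defined homotopy, since $f,f'\leq b$ on $B_+\cap B_-$. By the previous paragraph $p'=p_1$ has connected fibres.
\end{proof}

We say that $z$ has been \textbf{raised} to the level $b$. Applying the lemma to $-f$, we can \textbf{lower} a point of index $1$. For a generic field the arcs $A$ of different points are disjoint. We can then raise and lower several points in succession, and the resulting graph is the quotient of $\Gamma$ by all the corresponding identifications.

The other modifications create critical points. A \textbf{box} is a subset $B\cong D^{n-1}\times[a,b]$ of $M$ on which $f$ is the second coordinate. It is mapped by $p$ onto a monotone arc. Given $0\leq i<n$ and $a<c<c'<b$, we can change $f$ in the interior of $B$, keeping its values in $(a,b)$, so that it has exactly two critical points there, of indices $i$ and $i+1$ and with values $c$ and $c'$. Indeed, the creation of a cancelling pair \cite[Lemma 8.2]{Milnor} gives such a function $h$ with some two values. These are adjusted by passing to $\psi\circ h\circ(\mathrm{id}\times\psi^{-1})$ for an increasing diffeomorphism $\psi$ of $[a,b]$.

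\begin{lemma}\label{lem:vertices}
Let $\Gamma$ be connected. Every adapted Reeb map $p\colon M\to\Gamma$ is homotopic to a Reeb map $p'$ with $C(p')=V(\Gamma)$, unless $\Gamma=L_2$ and $M$ is homeomorphic to a sphere. In that case no Morse function on $M$ realizes $\Gamma$.
\end{lemma}

\begin{proof}
Let $e$ be an edge from $u$ to $w$, neither of which is a leaf. In a fibre over the interior of $e$, the points whose trajectories converge to a critical point over $u$ or $w$ form finitely many spheres of dimension at most $n-2$. The trajectory of any other point gives a box $B=D^{n-1}\times[g(u)-\varepsilon,g(w)+\varepsilon]$ with $e\subset p(B)$. Write $p=\sigma\circ f$ on $B$.

Create in $B$ critical points of indices $1$ and $2$ at the levels $g(u)$ and $g(w)$. The regular levels of the new function $f'$ in $B$ are discs, or are obtained from a disc by a $0$-surgery. They are connected, because $n-1\geq2$. The critical levels are continuous images of slightly lower ones, so they are connected too. Replacing $p$ by $\sigma\circ f'$ on $B$, we get a homotopic Reeb map with $u$ and $w$ added to $C(p)$.

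If $\Gamma\neq L_2$, then every vertex of degree $2$ is an end of such an edge, and we are done. If $\Gamma=L_2$ and the middle vertex is not in $C(p)$, then $f$ has two critical points and $M$ is homeomorphic to a sphere.

Finally, suppose that a Morse function on a topological sphere realizes $L_2$. Removing discs around the two extrema leaves a cobordism $W$ with $H_*(W,\partial_-W)=0$. All critical points in $W$ lie on one level, so they give a basis of this homology. Thus there are none, a contradiction.
\end{proof}

Next we enlarge the graph by edges whose fibres are spheres (cf.\ \cite[Section 4]{M-TMNA}). The level function is extended over a new arc in any strictly monotone way.

\begin{lemma}\label{lem:arcs}
Let $x,y\in\Gamma$ be points which are not leaves.
\begin{enumerate}[(a)]
\item Let $E$ be a rising or falling arc attached to $\Gamma$ by one end at $x$. There is a Reeb map $p'\colon M\to\Gamma\cup E$, homotopic to $p$, with $C(p')=C(p)\cup\partial E$.
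\item Let $g(x)<g(y)$ and let $E$ be a new arc from $x$ to $y$. There is a Reeb map $p'\colon M'\to\Gamma\cup E$ with $C(p')=C(p)\cup\{x,y\}$, where $M'$ arises from $M$ by a $0$-surgery of either chosen type.
\item If $M$ is connected and $S$ is a sphere bundle, there is a Reeb map $p'\colon M\#S\to\Gamma$ with $C(p')=C(p)\cup\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry let $E$ be rising. In a box around a regular point over $x$, create a point of index $n-1$ at the level $g(x)$ and a maximum slightly above it. Between these two values each level in the box consists of a disc and a sphere, and at the level $g(x)$ the two are joined. Reparametrize the values on the union of the spheres so that the maximum is at the level of the free end of $E$. Map the spheres and the maximum to $E$, and the rest of the box to its former image, according to the levels. The new map is homotopic to $p$, since it differs from $p$ only in a disc and graphs are aspherical.

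(b) Choose $c\in(g(x),g(y))$. By (a), attach at $x$ a rising arc ending above the level $c$, and at $y$ a falling arc ending below it. The parts of these arcs beyond the level $c$ have discs as preimages. Perform a $0$-surgery of the chosen type on these discs. The function remains smooth when we glue along collars given by the gradient flow, and the two shortened arcs join to form $E$.

(c) Take a box $B$ around a regular point over $x$, and points $x_-,x_+\in p(B)$ slightly below and above $x$. Apply (b) inside $B$ to $x_-$ and $x_+$, with the type of surgery which produces $M\#S$. This creates a point $z_-$ of index $n-1$ over $x_-$ and a point $z_+$ of index $1$ over $x_+$. For a field which is vertical near $\partial B$, one trajectory leaving $z_-$ runs over $E$ and the other over $p(B)$. The same holds for the trajectories entering $z_+$. Perturb the field slightly to make it generic, then raise $z_-$ and lower $z_+$ to the level $g(x)$. This identifies $E$ with the segment of $p(B)$ from $x_-$ to $x_+$ and puts both critical points over $x$.
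\end{proof}

We attach arcs in the order given by the following version of the classical ear decomposition.

\begin{lemma}\label{lem:ears}
Let $G$ be a connected graph with at least one edge and let $G_0$ be a non-empty union of maximal paths. There is a sequence $G_0\subset G_1\subset\cdots\subset G_r=G$ of unions of maximal paths with $G_i=G_{i-1}\cup E_i$, where the path $E_i$ meets $G_{i-1}$ exactly in one or both of its ends. An end of $E_i$ outside $G_{i-1}$ is a source or a sink of $G$.
\end{lemma}

\begin{proof}
Take an edge which is not in $G_{i-1}$ but has an end in it. Prolong it in each direction until it first meets $G_{i-1}$ or reaches a source or a sink. The resulting path $E_i$ can be completed to a maximal path by edges of $G_{i-1}$.
\end{proof}

\begin{corollary}\label{cor:extension}
Let $\Gamma$ be a connected graph with good orientation and a level function. Let $\Gamma_0$ be a non-empty union of maximal paths and let $p_0\colon M_0\to\Gamma_0$ be an adapted Reeb map. Then there is an adapted Reeb map $p\colon M\to\Gamma$, where $M$ arises from $M_0$ by $\chi(\Gamma_0)-\chi(\Gamma)$ $0$-surgeries of arbitrarily chosen types. If $\Gamma_0$ is connected and contains all cycles of $\Gamma$, then $M=M_0$ and $p$ is homotopic to $p_0$.
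\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:ears} with $G_0=\Gamma_0$. An end of $E_i$ lying in $G_{i-1}$ has degree at least $2$ in $\Gamma$. So it is neither a source nor a sink of $\Gamma$, and it is not a leaf of $G_{i-1}$. Thus $E_i$ can be attached by Lemma \ref{lem:arcs}(a) or (b). Part (b) is used exactly when the Euler characteristic drops by one.
\end{proof}

\section{Realization theorem}\label{sec:realization}

\begin{lemma}\label{lem:piece}
Let $Q$ be a compact connected $n$-manifold with non-empty boundary. Let $T$ be an unoriented tree whose vertices are the components of $\partial Q$, and let $c_0<\cdots<c_{n-1}<c$. There is a Morse function $f\colon Q\to[c_0,c]$ with regular level $f^{-1}(c)=\partial Q$, and a gradient-like field, such that:
\begin{enumerate}[(a)]
\item $f$ has one critical point of index $0$ and none of index $n$, and the points of index $j$ lie on the level $c_j$;
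\item $f^{-1}(t)$ is connected for $c_0\leq t\leq c_{n-1}$;
\item for each edge $\{N,N'\}$ of $T$ there is a point of index $n-1$ whose two outgoing trajectories end on $N$ and $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the edges of $T$ by disjoint properly embedded arcs in $Q$. Let $U$ be a regular neighbourhood of the union of $\partial Q$ and these arcs, and let $Q'$ be the closure of $Q\setminus U$. Since $n\geq3$, the manifold $Q'$ is connected. So it has a self-indexing Morse function with one minimum and no point of index $n$ \cite[Theorems 4.8 and 8.1]{Milnor}.

We recover $Q$ from $Q'$ by attaching $(n-1)$-handles whose cocores are the arcs, and this gives (c). An isotopy of $\partial Q'$ moves their attaching spheres off the belt spheres of the $(n-1)$-handles of $Q'$, which are finite sets. Hence all points of index $n-1$ can be put on one level \cite[Theorem 4.1 and Extension 4.2]{Milnor} without affecting (c). A reparametrization of the values gives (a).

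The regular levels below $c_{n-1}$ arise from $S^{n-1}$ by surgeries on spheres of codimension at least $2$, so they are connected. The critical levels above $c_0$ are continuous images of slightly lower ones. This proves (b).
\end{proof}

\begin{corollary}\label{cor:path}
If $d\geq n$, then for any level function on $L_d$ there is an adapted Reeb map $M\to L_d$.
\end{corollary}

\begin{proof}
Apply the lemma to the complement of an open disc in $M$, taking for $c_0,\ldots,c_{n-1}$ the levels of the first $n$ vertices. Put a single maximum in the disc, at the level of the last vertex.
\end{proof}

Let $K$ be a connected graph with at least one edge, whose orientation need not be good. Denote by $\widehat K$ the graph obtained by attaching an incoming copy of $L_{n-1}$ to each source of $K$ and an outgoing copy of $L_{n-1}$ to each sink.

\begin{proposition}\label{prop:core}
Let $g$ be a level function on $\widehat K$. Every continuous map $\varphi\colon M\to\widehat K$ which is surjective on fundamental groups is homotopic to an adapted Reeb map.
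\end{proposition}

\begin{proof}
\textbf{Step 1.} We unfold $K$. Apply Lemma \ref{lem:ears} to $G=K$, with $G_0$ a single maximal path $\omega_0$. Let $E_i$ run from $x_i$ to $y_i$. We define maximal paths $\omega_i\supset E_i$ with $G_i=\omega_0\cup\cdots\cup\omega_i$ as follows. If $x_i\in G_{i-1}$, choose $\lambda(i)<i$ with $x_i\in\omega_{\lambda(i)}$, and let $\omega_i$ follow $\omega_{\lambda(i)}$ up to $x_i$. Otherwise $x_i$ is a source at which no earlier path starts. Likewise, if $y_i\in G_{i-1}$, let $\omega_i$ continue from $y_i$ along some $\omega_{\nu(i)}$ with $\nu(i)<i$.

Among the paths starting at a source $v$, the index $\lambda(i)$ is defined for all but the first. So the pairs $\{i,\lambda(i)\}$ form a tree $T_v$ on the set of indices of these paths. In the same way the pairs $\{i,\nu(i)\}$ give a tree $T_v$ for each sink $v$.

Let $\Theta$ be the bipartite graph whose vertices are the sources and sinks of $K$, with one edge $e_i$ joining the ends of each $\omega_i$. Let $\theta\colon\widehat\Theta\to\widehat K$ map $e_i$ homeomorphically onto $\omega_i$ and be the identity on the attached copies of $L_{n-1}$. Give $\widehat\Theta$ the level function $g\circ\theta$. By induction on $i$, the map $\theta$ is the quotient map for the following level-preserving identifications, made whenever $\lambda(i)$ or $\nu(i)$ is defined:
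\begin{equation}\label{eq:folds}
e_i \text{ with } e_{\lambda(i)} \text{ on the levels}\leq g(x_i),\qquad e_i \text{ with } e_{\nu(i)} \text{ on the levels}\geq g(y_i).
\end{equation}
The same induction shows that $\theta$ is a homotopy equivalence. Indeed, either $e_i$ and $E_i$ are both attached by one end, or both are attached by two ends and $\theta(e_i)$ runs over $E_i$ exactly once.

\textbf{Step 2.} We cut $M$. By Step 1 we have $\varphi\simeq\theta\circ\varphi'$ for a map $\varphi'\colon M\to\Theta$ which is surjective on fundamental groups. Saeki's third theorem in \cite{Saeki} (see also \cite{MM}) states that such a map onto a connected graph without loops is homotopic to the quotient map onto the Reeb graph of a smooth function with finitely many critical values, this Reeb graph being identified with the given graph. Take the preimages of the middle parts of the edges and of the remaining neighbourhoods of the vertices. They decompose $M$ into products $N_i\times[0,1]$, with $N_i$ closed and connected, and compact connected manifolds $Q_v$, glued according to $\Theta$.

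\textbf{Step 3.} We construct a Reeb map onto $\widehat\Theta$. For a source $v$ of $\Theta$, apply Lemma \ref{lem:piece} to $Q_v$ and $T_v$. Take for $c_0<\cdots<c_{n-1}=g(v)$ the levels of the vertices of the path attached at $v$, and put $c=g(v)+\varepsilon$. For sinks do the same upside down. Extend the function over each $N_i\times[0,1]$ without critical points.

By Lemma \ref{lem:piece}(a) and (b), we obtain an adapted Reeb map $p_0\colon M\to\widehat\Theta$. It sends $N_i\times[0,1]$ into $e_i$ and $Q_v$ into a contractible neighbourhood of $v$, as the quotient map of Step 2 does. Hence $p_0\simeq\varphi'$. By Lemma \ref{lem:piece}(c), whenever $\lambda(i)$ is defined there is a point $z_i$ of index $n-1$, over the source of $e_i$, whose outgoing trajectories run over $e_i$ and $e_{\lambda(i)}$. Whenever $\nu(i)$ is defined there is a point $z_i'$ of index $1$, over the sink of $e_i$, whose incoming trajectories run over $e_i$ and $e_{\nu(i)}$. These properties survive a small perturbation which makes the field generic.

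\textbf{Step 4.} We fold. The vertex $x_i$ lies on $\omega_i$ and $\omega_{\lambda(i)}$ and is not a sink, so both $e_i$ and $e_{\lambda(i)}$ end above the level $g(x_i)$. By Lemma \ref{lem:raise} we can raise each $z_i$ to this level, unless it is already there. Similarly we lower each $z_i'$ to the level $g(y_i)$. The resulting identifications are exactly \eqref{eq:folds}. So we get a Reeb map $p\colon M\to\widehat K$ homotopic to $\theta\circ p_0\simeq\varphi$. It sends $z_i$ to $x_i$ and $z'_i$ to $y_i$, and it agrees with $\theta\circ p_0$ at the other critical points. Thus $p$ is adapted.
\end{proof}

It remains to find the attached paths inside a given graph $\Gamma$ with good orientation. For each vertex $v$ of positive height, fix an incoming edge from a vertex of height $\hgt(v)-1$. These edges determine a path with $\hgt(v)$ edges from a source to $v$, which we call the \textbf{lower tail} of $v$. \textbf{Upper tails} are defined in the same way using depth. If $K$ is a component of $\Gamma_{[n]}$ with at least one edge, the \textbf{tails of $K$} are the lower tails of its sources and the upper tails of its sinks.

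\begin{lemma}\label{lem:tails}
The tails of such components have $n-1$ edges, and each meets $\Gamma_{[n]}$ only in one end. Lower tails are disjoint from upper tails. Two lower tails are disjoint or meet in a common initial segment with at least one edge, and symmetrically for upper tails.
\end{lemma}

\begin{proof}
Let $v$ be a source of $K$. Its predecessor on the lower tail has depth at least $n$ and is not in $\Gamma_{[n]}$, so it has height at most $n-2$. Hence $\hgt(v)=n-1$, and all other vertices of the tail have height at most $n-2$ and depth at least $n$. For upper tails the roles of height and depth are exchanged. This proves the first two statements. Two lower tails through a vertex coincide below it, and two tails from the same source share its only edge.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n\geq 3$ and let $\Gamma$ be a connected graph with good orientation. Suppose that
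\begin{enumerate}[(i)]
\item $\beta_1(\Gamma)\leq\reeb{M}$,
\item $\ell(\Gamma)\geq n$,
\item all cycles of $\Gamma$, if there are any, lie in one component of $\Gamma_{[n]}$.
\end{enumerate}
Then $\Gamma$ is isomorphic to the Reeb graph of a Morse function on $M$. The values at the vertices and the induced epimorphism $\pi_1(M)\to\pi_1(\Gamma)$ can be prescribed. Conversely, if $M$ is aspherical, then the Reeb graph of every function on $M$ with finitely many critical points satisfies (i)--(iii).
\end{theorem}

\begin{proof}
Fix any values at the vertices which increase along edges, and extend them to a level function. Fix also any epimorphism $\pi_1(M)\to\pi_1(\Gamma)$; one exists by (i). Since $\Gamma$ is aspherical, it is induced by a map $\varphi\colon M\to\Gamma$.

If $\Gamma$ is a tree, let $\Gamma_0$ be a longest path. By (ii) and Corollary \ref{cor:path} there is an adapted Reeb map $M\to\Gamma_0$. Otherwise let $K$ be the component from (iii) and let $\Gamma_0$ be the union of $K$ and its tails. If two of these tails met, there would be a cycle not contained in $K$. So $\Gamma_0=\widehat K$ by Lemma \ref{lem:tails}. This subgraph is a deformation retract of $\Gamma$, and by Proposition \ref{prop:core} the map $\varphi$ is homotopic to an adapted Reeb map onto it.

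In both cases $\Gamma_0$ is a connected union of maximal paths containing all cycles. By Corollary \ref{cor:extension} and Lemma \ref{lem:vertices}, the map $\varphi$ is homotopic to a Reeb map $p\colon M\to\Gamma$ with $C(p)=V(\Gamma)$.

Conversely, let $M$ be aspherical. Condition (i) always holds, and (ii) is Corollary \ref{cor:length} for $M=M\#S^n$. If $\Gamma$ has a cycle, then Proposition \ref{prop:obstruction} and the surjectivity of $q_\#$ give a component $K$ of $\Gamma_{[n]}$ with $H_1(K)=H_1(\Gamma)$. This is (iii).
\end{proof}

\begin{corollary}
A graph $\Gamma$ with good orientation is realized by a Morse function on every closed $n$-manifold $M$ with $\reeb{M}\geq\beta_1(\Gamma)$ if and only if it satisfies (ii) and (iii).
\end{corollary}

\begin{proof}
For necessity take $M=\Sigma_r\times T^{n-2}$, where $\Sigma_r$ is the orientable surface of genus $r=\max\{1,\beta_1(\Gamma)\}$.
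\end{proof}

\begin{corollary}\label{cor:subdivision}
Let $\Gamma$ have a good orientation. Insert $n-1$ vertices in each edge incident to a leaf. The resulting graph is realized by a Morse function on every closed $n$-manifold $M$ with $\reeb{M}\geq\beta_1(\Gamma)$.
\end{corollary}

\begin{proof}
The new graph has length at least $n$. The old vertices other than leaves now have height and depth at least $n$. If there are any, they span a connected subgraph containing all cycles.
\end{proof}

\begin{remark}\label{rem:simple}
The part of \cite[Theorem 6.4]{M-DCG} on simple Morse functions, those with one critical point on each critical level, also follows for $n\geq3$. Let all degrees in $\Gamma$ be at most $3$, and take the function from Corollary \ref{cor:subdivision}. Perturb its critical values so that they are distinct and, over each vertex, ordered by index. Over a neighbourhood of a vertex $v$ which is not a leaf, the new Reeb graph is a tree by \cite[Proposition 3.2]{M-DCG}. This tree has $\deg(v)\leq3$ leaves, so the oriented homeomorphism type has not changed.
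\end{remark}

\section{Connected sums and $3$-manifolds}\label{sec:sums}

In this section $\Gamma$ has a good orientation, $K_1,\ldots,K_k$ are the components of $\Gamma_{[n]}$ which contain cycles, and $S_1,S_2,\ldots$ are sphere bundles. We put
\[
d=\beta_1(\Gamma)-\sum_{i=1}^k\beta_1(K_i).
\]

\begin{proposition}\label{prop:sum}
Let $k\geq1$ and $M=M_1\#\cdots\#M_k\#S_1\#\cdots\#S_d$, where $\reeb{M_i}\geq\beta_1(K_i)$ for all $i$. Then $\Gamma$ is realized by a Morse function on $M$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the union of all $K_i$ and their tails. It is a union of maximal paths. By Lemma \ref{lem:tails} it arises from $\bigsqcup_i\widehat K_i$ by gluing initial segments of lower tails and final segments of upper tails. Pull back a level function $g$ from $\Gamma$. Proposition \ref{prop:core} gives an adapted Reeb map $\bigsqcup_i M_i\to\bigsqcup_i\widehat K_i$.

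Let $u$ be a source of $\Gamma$ at which the tails $\tau_1,\ldots,\tau_s$ start, with $s\geq2$. For $j\geq2$, the tail $\tau_j$ meets $\tau_1\cup\cdots\cup\tau_{j-1}$ in an initial segment ending at a vertex $x_j\neq u$. It shares this segment with some $\tau_{\lambda(j)}$, where $\lambda(j)<j$.

Remove the discs below the level $g(u)+\varepsilon$ around the $s$ corresponding minima, and glue in a sphere with $s$ holes. This amounts to $s-1$ $0$-surgeries, whose types we may choose. The sphere with holes is a $0$-handle with $(n-1)$-handles attached along $s-1$ disjoint round spheres in $S^{n-1}$. Choose these spheres so that the adjacency tree of the complementary regions has the edges $\{j,\lambda(j)\}$. The function then extends with one minimum, at the level $g(u)$, and with points $z_2,\ldots,z_s$ of index $n-1$ at the level $g(u)+\varepsilon/2$. The trajectories leaving $z_j$ run over the copies of $\tau_j$ and $\tau_{\lambda(j)}$.

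Do this at all such sources, and symmetrically at the sinks. Using a generic field, raise each $z_j$ to the level $g(x_j)$ and lower the analogous points of index $1$. By Lemma \ref{lem:raise} we obtain an adapted Reeb map onto $\Gamma_0$, after $\sum_i\chi(K_i)-\chi(\Gamma_0)$ surgeries. Corollary \ref{cor:extension} now gives an adapted Reeb map $M'\to\Gamma$, where $M'$ arises from $\bigsqcup_iM_i$ by
\[
\sum_{i=1}^k\chi(K_i)-\chi(\Gamma)=k-1+d
\]
$0$-surgeries of arbitrarily chosen types.

The manifold $M'$ is connected, because $\Gamma$ and the fibres are. So it is a connected sum of the $M_i$ and $d$ sphere bundles. If $M$ is orientable, orient the $M_i$ as in $M$ and make all surgeries compatible with the orientations. If $M$ is not orientable, choose the types so that $M'$ is not orientable either; all non-orientable connected sums of the $M_i$ and $d$ sphere bundles are diffeomorphic. In both cases $M'\cong M$, and Lemma \ref{lem:vertices} completes the proof.
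\end{proof}

\begin{theorem}\label{thm:sums}
Let $M=P_1\#\cdots\#P_m\#S_1\#\cdots\#S_t$ have dimension $n\geq3$, where $m\geq1$ and $t\geq0$. Suppose that $\ell(\Gamma)\geq n$ and that there are disjoint, possibly empty sets $J_1,\ldots,J_k\subset\{1,\ldots,m\}$ with
\begin{equation}\label{eq:main}
\beta_1(\Gamma)\leq t+\sum_{i=1}^k\min\Big\{\beta_1(K_i),\ \sum_{j\in J_i}\reeb{P_j}\Big\}.
\end{equation}
Then $\Gamma$ is realized by a Morse function on $M$. Conversely, the Reeb graph of every function on $M$ with finitely many critical points satisfies these conditions, provided that
\begin{enumerate}[(a)]
\item $n=3$ and each $P_j$ is irreducible and different from $S^3$, or
\item $P_1$ is aspherical, and every other $P_j$ is aspherical or has $\beta_1(P_j)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=0$, then \eqref{eq:main} says that $d=\beta_1(\Gamma)\leq t$. Write $M=M_0\#S_1\#\cdots\#S_d$. Map $M_0$ onto a longest path by Corollary \ref{cor:path}, and apply Corollary \ref{cor:extension} and Lemma \ref{lem:vertices}.

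If $k\geq1$, put $t_i=\max\{0,\ \beta_1(K_i)-\sum_{j\in J_i}\reeb{P_j}\}$. Then \eqref{eq:main} reads $d+\sum_it_i\leq t$. Let $M_i$ be the connected sum of the $P_j$ with $j\in J_i$ and of $t_i$ of the bundles. Set $d$ further bundles aside, and add all remaining summands to $M_1$. Then $\reeb{M_i}\geq\beta_1(K_i)$, and Proposition \ref{prop:sum} applies.

Conversely, let $\Gamma=\reeb{f}$. In case (b) we have $\ell(\Gamma)\geq n$ by Corollary \ref{cor:length}. In case (a) suppose that $\ell(\Gamma)\leq2$. By Lemma \ref{lem:category}(a), $M$ is covered by three open sets contractible in $M$. A closed $3$-manifold with such a cover has a free fundamental group \cite{GG}. So $\pi_1(P_1)$ is free, and it is non-trivial by Perelman's proof of the Poincar\'e conjecture. A closed prime $3$-manifold with such a group is a sphere bundle \cite[Theorem 5.2]{Hempel}, which contradicts irreducibility. Hence $\ell(\Gamma)\geq3$.

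To prove \eqref{eq:main}, consider the epimorphism
\[
q_*\colon H_1(M;\Q)=\Q^t\oplus\bigoplus_{j=1}^mH_1(P_j;\Q)\longrightarrow H_1(\Gamma;\Q)
\]
and let $V_j$ be the image of $H_1(P_j;\Q)$. The group $q_\#(\pi_1(P_j))$ is free of rank at most $\reeb{P_j}$, so $\dim V_j\leq\reeb{P_j}$. By Proposition \ref{prop:obstruction}, each non-zero $V_j$ lies in exactly one of the spaces $H_1(K_i;\Q)$. Let $J_i$ consist of those $j$ with $0\neq V_j\subset H_1(K_i;\Q)$. The dimension of $\sum_{j\in J_i}V_j$ is at most the $i$-th minimum in \eqref{eq:main}. These spaces and $q_*(\Q^t)$ span $H_1(\Gamma;\Q)$, so the inequality follows.
\end{proof}

The closed $3$-manifolds not covered by case (a) are $S^3$ and the connected sums of sphere bundles. We treat them in all dimensions.

\begin{proposition}\label{prop:bundles}
If $t\geq1$, then $\Gamma$ is realized on $S_1\#\cdots\#S_t$ if and only if $\ell(\Gamma)\geq2$ and $\beta_1(\Gamma)\leq t$, and the function can then be chosen to be Morse. The graph $\Gamma$ is realized on $S^n$ if and only if it is a tree, and the function can be chosen to be Morse exactly when $\Gamma\neq L_2$.
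\end{proposition}

\begin{proof}
Let $M$ be the manifold in question, with $t=0$ for $S^n$. Then $\reeb{M}=t$. If $t\geq1$, Poincar\'e duality gives a non-zero product of two classes of positive degree modulo $2$. So $M$ is not covered by two open sets contractible in $M$, and $\ell(\Gamma)\geq2$ by Lemma \ref{lem:category}(a).

Conversely, a function on $S^n$ with two critical points gives an adapted Reeb map onto a maximal path of $\Gamma$. Corollary \ref{cor:extension} extends it to $\Gamma$ and adds $\beta_1(\Gamma)$ of the bundles. The remaining bundles are added by Lemma \ref{lem:arcs}(c), at a vertex which is not a leaf. Now apply Lemma \ref{lem:vertices}. The exceptional graph $L_2$ is realized on $S^n$ by adding one degenerate critical point of birth type to the standard function.
\end{proof}

\begin{example}
Let $\Gamma_a$ be the path $a_0\to a_1\to\cdots\to a_5$ with the edge from $a_2$ to $a_3$ doubled. It is realized by a Morse function on every closed $3$-manifold with $\beta_1(M)>0$. On an aspherical $3$-manifold no Reeb graph with fewer vertices has a cycle.

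Let $\Gamma$ consist of two such graphs $\Gamma_a$ and $\Gamma_b$, joined by an edge from $a_1$ to $b_4$. Then $\Gamma_{[3]}$ is the disjoint union of the two cycles. Hence $\Gamma$ is realized by a Morse function on $T^3\#T^3$, but by no function with finitely many critical points on $\Sigma_2\times S^1$. Both manifolds have Reeb number $2$, so they have the same Reeb graphs up to homeomorphism.
\end{example}

\section{Realization of trees}\label{sec:trees}

Let $\cv(M)$ be the least number of critical values of a Morse function on $M$. Thus $2\leq\cv(M)\leq n+1$.

\begin{lemma}\label{lem:connected}
There is a Morse function on $M$ with $\cv(M)$ critical values and with all level sets connected.
\end{lemma}

\begin{proof}
Put $d=\cv(M)-1$. Consider the Morse functions whose local minima lie on the level $0$, whose local maxima lie on the level $d$, and whose other critical values lie in $\{1,\ldots,d-1\}$. They exist by Lemma \ref{lem:rescale}. Choose such an $f$ for which the total number of components of the levels $\frac12,\frac32,\ldots,d-\frac12$ is least, and take a generic field.

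Suppose that $\reeb{f}$ is not a path. Replacing $f$ by $d-f$ if necessary, we find a vertex $v$ with at least two outgoing edges, on a level $j$ with $0<j<d$. Let $W$ be the component of $f^{-1}([j-\frac12,j+\frac12])$ containing $q^{-1}(v)$. It arises from a collar of its disconnected upper boundary by attaching handles of positive index, and only $1$-handles can join components. So $f$ has a point $z\in W$ of index $n-1$ whose outgoing trajectories cross different components of the level $j+\frac12$. Both trajectories end on the level $d$.

If $j+1<d$, raise $z$ to the level $j+1$. If $j+1=d$, raise $z$ to the level $d-\frac14$. In the latter case the component containing $z$ of the part of $M$ above the level $d-\frac12$ consists of two discs joined by a $1$-handle. It is therefore a disc, and we replace the function on it by one with a single maximum on the level $d$. In both cases we obtain a function of the same class in which two components of the level $j+\frac12$ have been merged. The numbers of components of the other half-integer levels are unchanged. This contradicts the choice of $f$.
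\end{proof}

\begin{theorem}\label{thm:trees}
Let $M$ be a closed connected manifold of dimension $n\geq3$ and let $\Gamma$ be a tree with good orientation. If $M$ is homeomorphic to a sphere, assume that $\Gamma\neq L_2$. Then $\Gamma$ is realized by a Morse function on $M$ if and only if $\ell(\Gamma)\geq\cv(M)-1$.
\end{theorem}

\begin{proof}
If a Morse function realizes $\Gamma$, then Lemma \ref{lem:rescale} with $c_v=\hgt(v)$ gives a Morse function with $\ell(\Gamma)+1$ critical values. Conversely, let $\ell(\Gamma)\geq\cv(M)-1$. After a reparametrization of its values, the function from Lemma \ref{lem:connected} defines an adapted Reeb map onto a longest path of $\Gamma$. Apply Corollary \ref{cor:extension} and Lemma \ref{lem:vertices}.
\end{proof}

If $\beta_1(M)=0$, then every Reeb graph on $M$ is a tree. So Theorem \ref{thm:trees} and Lemma \ref{lem:vertices} list all Reeb graphs of Morse functions on $M$. For example, on $\mathbb{C}P^m$ with $m\geq2$ they are the trees with good orientation and length at least $m$.

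\section{Further directions}

In dimension $n\geq4$ our results do not give a necessary and sufficient condition for every manifold. When $\beta_1(M)>0$ and $M$ is not one of the manifolds treated in Theorem \ref{thm:sums}(b) or Proposition \ref{prop:bundles}, we prove only sufficiency. The proof of Lemma \ref{lem:category} suggests that the bound $n-1$ should then be replaced by a category-type invariant of the hypersurfaces dual to the cycles. The products $S^1\times N$ with $N$ simply connected are a natural first case.

We have also not determined which trees are realized on an arbitrary manifold when finitely many degenerate critical points are allowed. Is the answer given by Theorem \ref{thm:trees}, with $\cv(M)$ replaced by the least number of critical points of a smooth function?

Finally, our functions usually have many critical points over one vertex. For simple Morse functions the number of vertices is bounded below by the Morse inequalities, and in dimension three it is related to the Heegaard genus \cite{M-inv}. We leave open the realization problem up to isomorphism for this class.

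\end{document}
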